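# Exact Two-Way Capacity of Lossy Interferometers and Cut-Set Bounds for Optical Relay Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of a lossy optical channel for generating entanglement or secret key, assisted by two-way classical communication, is known when one party transmits and the other receives. In a beam splitter, a cavity transducer or a general interferometer, both parties transmit and receive, and their signals interfere. We determine the energy-unconstrained capacity of every passive two-party device with a vacuum environment. It is an explicit function of the generalized eigenvalues of two matrices built from the scattering matrix, and it obeys a strong converse. For a cavity transducer it depends only on the intrinsic cooperativity.

The formula gives a cut-set bound for relay networks whose devices may have any number of parties. We show that the bound is tight for networks of two-party devices. For networks of broadcast devices it is tight within a factor that is below two and tends to one at high loss. For arbitrary interferometers we prove an additive gap, equal to three bits per input mode when the loss is uniform. These estimates are minima of submodular functions and can be computed efficiently.

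## I. Introduction

Quantum networks distribute entanglement and secret key by sending light through lossy devices. Classical communication is cheap in comparison, so it is usually treated as free. The best rates achievable with arbitrary local operations and classical communication (LOCC) are called two-way capacities. They are the benchmarks for repeaters and transducers.

The simplest model is the pure-loss channel of transmissivity $\eta$. Pirandola, Laurenza, Ottaviani and Banchi [1] found its capacity, $-\log(1-\eta)$, and a strong converse was proved in [2]. The capacity under an energy constraint was obtained recently, for one mode [3], [4] and for many modes [5]. Takeoka, Seshadreesan and Wilde [6] found the capacity region of a single-mode sender with several receivers. In all these models a single party transmits.

An interaction in which both parties have inputs and outputs is called a *bidirectional channel*. Its capacities have been studied since the work of Bennett, Harrow, Leung and Smolin [7]. Bäuml, Das and Wilde [8] gave general upper bounds in finite dimensions, but few exact values are known. The main optical example is a transducer, which transmits part of the light and reflects part of it. The capacity of its transmitted ports was studied in [9]. Later work gained from duplex operation [10] and from squeezing at otherwise unused ports [11]. To our knowledge, the optimum over all protocols was not known even for one lossy beam splitter.

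In this work we determine the optimum for any number of modes and any passive scattering matrix (Theorem 1). One generalized eigenvalue problem supplies both the optimal protocol and the converse. The protocol squeezes each party's outputs together with the reference modes it kept, and then distills at the reverse coherent information [12]. This step is a quantum multiport counterpart of conjugate matching in circuit theory [13]. The converse follows the max-relative entropy method of [14], [8]. Its new ingredient is a separable channel that dominates the device with exactly the right constant.

We then turn to networks. Pirandola [15] proved a max-flow min-cut theorem for point-to-point pure-loss links, and upper bounds for multipoint channels appear in [16], [17]. For classical Gaussian networks with broadcast and interference, the cut-set bound is achievable within a constant gap [18]. Parvaresh and Etkin [19] showed that the cut function with independent inputs is submodular, so that this approximation can be computed efficiently. We prove quantum versions of both statements. When a device has three or more parties, our end-to-end results are in general approximations. The exact capacity of such networks remains open.

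The paper proceeds as follows. Section II fixes the model, and Section III proves the capacity formula. Section IV evaluates it for three families of devices. Section V treats networks, and Section VI treats computation.

## II. Notation

Logarithms are in base two, $\|\cdot\|$ is the operator norm, and $\dagger$ denotes the adjoint. We write $S$ for the von Neumann entropy and $S_2(\rho)=-\log\operatorname{tr}\rho^2$. A thermal mode with mean photon number $x$ has entropy $g(x)=(x+1)\log(x+1)-x\log x$.

For $z\in\mathbb C^l$, let $e(z)$ be the unnormalized coherent vector, so that $\langle e(w),e(z)\rangle=\exp(w^\dagger z)$. Displacements act by
$$D(\beta)e(z)=\exp(-|\beta|^2/2-\beta^\dagger z)\,e(z+\beta).$$
For a matrix $\Lambda$ with $\|\Lambda\|\le1$, the contraction $\Gamma(\Lambda)$ is defined by $\Gamma(\Lambda)e(z)=e(\Lambda z)$. On $\mathbb C^l$, $d\beta$ is Lebesgue measure divided by $\pi^l$.

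A *device* with $l$ input modes and $m$ output modes is an $m\times l$ matrix $H$ with $\|H\|\le1$. Put $\Delta=I-H^\dagger H$. The device acts by the isometry $e(z)\mapsto e(Hz)\otimes e(\Delta^{1/2}z)$, whose second factor is the environment $E$. We call the resulting channel $\mathcal N_H$. Unless stated otherwise, $\|H\|<1$.

Each input and each output is owned by a node in a finite set $\mathcal V$. For $\Omega\subseteq\mathcal V$, let $P_o$ and $P_i$ be the diagonal projections onto the outputs and inputs owned by $\Omega$. Put $J_o=2P_o-I$ and $J_i=2P_i-I$. Let $\mu_1,\dots,\mu_m$ be the roots, all real, of
$$\det\big(J_o-HJ_iH^\dagger-\mu\,(I-HH^\dagger)\big)=0,\tag{1}$$
and define
$$C(H,\Omega)=\sum_{k=1}^m\log\frac{1+|\mu_k|}{2}.\tag{2}$$

An $(n,M,\varepsilon)$ protocol for two nodes $s,d$ starts from a product state and uses each available device $n$ times. Arbitrary LOCC among all nodes is allowed between uses, and there is no energy constraint. The final state must have fidelity at least $1-\varepsilon$ with a target:

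- For entanglement, the target is a maximally entangled state of rank $M$ between $s$ and $d$.
- For secret key, it is a private state [20] with key dimension $M$. Its shield may be spread over all nodes, so relays are trusted.

The capacities $Q$ and $K$ are the suprema of the rates $n^{-1}\log M$ achievable with $\varepsilon\to0$. A maximally entangled state is a private state, so $Q\le K$.

We use four published facts.

1. *Hashing* [21]. Copies of a finite-dimensional state $\rho_{AB}$ yield ebits at rate $S(A)-S(AB)$.
2. *Merging* [22]. In finite dimensions, if $S(A)>S(AB)$, then LOCC can transfer $B$ to the holder of $A$ and also yield ebits at rate $S(A)-S(AB)$. The global purification is preserved asymptotically.
3. *Privacy test* [2]. Each bipartite private state of key dimension $M$ has an associated projector. It accepts states of fidelity at least $1-\varepsilon$ with probability at least $1-\varepsilon$. It accepts separable states with probability at most $1/M$.
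4. *Continuity* [23]. On finitely many modes, entropy is continuous on sets of bounded mean photon number.

By local photon-number truncation and Fact 4, hashing also applies to bosonic states of finite energy.

## III. Capacity of two-party devices

In this section $\Omega$ and its complement act as two parties.

**Theorem 1.** *If $\|H\|<1$, then $Q=K=C(H,\Omega)$, and every $(n,M,\varepsilon)$ protocol satisfies*
$$\log M\le n\,C(H,\Omega)+\log\frac1{1-\varepsilon}.\tag{3}$$
*If $\|H\|=1$, the same statements hold with $C(H,\Omega)=\lim_{\tau\uparrow1}C(\tau H,\Omega)\in[0,\infty]$.*

The proof needs two lemmas. Equip $\mathbb C^m\oplus\mathbb C^l$ with the indefinite form
$$\big((x,y)\,|\,(x',y')\big)=x^\dagger x'-y^\dagger y'.$$
For an $m\times l$ matrix $\Lambda$ with $\|\Lambda\|<1$, the form is positive definite on the graph $\mathcal G_\Lambda=\{(x,\Lambda^\dagger x)\}$. It is negative definite on the orthogonal complement $\{(\Lambda y,y)\}$. Conversely, every $m$-dimensional positive definite subspace is such a graph, because it projects injectively onto $\mathbb C^m$.

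The projection $\Pi=P_o\oplus P_i$ is self-adjoint for this form. We call $\Lambda$ *local* if $P_o\Lambda=\Lambda P_i$, and we put
$$c(H,\Lambda)=\frac{|\det(I-H^\dagger\Lambda)|^2}{\det(I-H^\dagger H)\,\det(I-\Lambda^\dagger\Lambda)}.$$

**Lemma 1.** *All roots of (1) satisfy $|\mu_k|\ge1$. Put $\nu_k=(1+|\mu_k|)/2$. There are a basis $\xi_1,\dots,\xi_m$ of $\mathcal G_H$ and vectors $\pi_k\in\{\Pi\xi_k,(I-\Pi)\xi_k\}$ such that*
$$(\xi_j|\xi_k)=\delta_{jk},\qquad(\pi_j|\pi_k)=(\pi_j|\xi_k)=\nu_k\delta_{jk}.\tag{4}$$
*Moreover, some local $\Lambda$ with $\|\Lambda\|<1$ has $c(H,\Lambda)=2^{C(H,\Omega)}$.*

*Proof.* Put $\lambda_k=(1+\mu_k)/2$. Since $I-HH^\dagger\succ0$, simultaneous diagonalization gives vectors $x_k$ with
$$x_j^\dagger(I-HH^\dagger)x_k=\delta_{jk},\qquad x_j^\dagger(P_o-HP_iH^\dagger)x_k=\lambda_k\delta_{jk}.$$
For $\xi_k=(x_k,H^\dagger x_k)$, these equations say that $(\xi_j|\xi_k)=\delta_{jk}$ and $(\xi_j|\Pi\xi_k)=\lambda_k\delta_{jk}$.

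The vector $\Pi\xi_k-\lambda_k\xi_k$ is therefore orthogonal to $\mathcal G_H$, so its square is nonpositive. That square equals $\lambda_k(1-\lambda_k)$. Hence $\lambda_k\ge1$ or $\lambda_k\le0$, which means $|\mu_k|\ge1$. Take $\pi_k=\Pi\xi_k$ in the first case and $\pi_k=(I-\Pi)\xi_k$ in the second. Since $\nu_k=\max(\lambda_k,1-\lambda_k)$, this gives (4).

By (4), the $\pi_k$ span an $m$-dimensional positive definite subspace $\mathcal G_\Lambda$. This subspace is invariant under $\Pi$, so $P_i\Lambda^\dagger=\Lambda^\dagger P_o$ and $\Lambda$ is local. Write $\pi_k=(y_k,\Lambda^\dagger y_k)$, and let $X$ and $Y$ have columns $x_k$ and $y_k$. Then (4) becomes
$$X^\dagger(I-HH^\dagger)X=I,$$
$$Y^\dagger(I-\Lambda\Lambda^\dagger)Y=Y^\dagger(I-\Lambda H^\dagger)X=\operatorname{diag}(\nu_k).$$
Taking determinants and using $\det(I-AB)=\det(I-BA)$ gives $c(H,\Lambda)=\prod_k\nu_k$. ∎

The next lemma uses the Kraus operators $W^\Lambda_\beta=D(H\beta)\Gamma(\Lambda)D(-\beta)$. They scatter the mean amplitude by $H$ and the fluctuations around it by $\Lambda$.

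**Lemma 2.** *For $\|\Lambda\|<1$, the map*
$$\mathcal M_\Lambda(\rho)=\det(I-\Lambda^\dagger\Lambda)\int W^\Lambda_\beta\,\rho\,(W^\Lambda_\beta)^\dagger\,d\beta$$
*is a channel, and $c(H,\Lambda)\mathcal M_\Lambda-\mathcal N_H$ is completely positive. If $\Lambda$ is local, then $\mathcal M_\Lambda$ preserves separability across $\Omega$.*

*Proof.* For trace-class $X$ we have $\int D(\beta)XD(-\beta)\,d\beta=(\operatorname{tr}X)I$. Also $\operatorname{tr}\Gamma(\Lambda^\dagger\Lambda)=1/\det(I-\Lambda^\dagger\Lambda)$. Hence $\mathcal M_\Lambda$ preserves the trace. If $\Lambda$ is local, each $W^\Lambda_\beta$ is a tensor product across $\Omega$, which proves the last assertion.

Put $A=I-H^\dagger\Lambda$. Applying the two displacements to coherent vectors gives
$$\langle e(w),W^\Lambda_\beta e(z)\rangle=\exp\!\Big(w^\dagger\Lambda z+w^\dagger(H-\Lambda)\beta+\beta^\dagger Az-\beta^\dagger A\beta+\tfrac12\beta^\dagger\Delta\beta\Big).\tag{5}$$
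We also use the Gaussian integral
$$\int\exp(-\beta^\dagger A\beta+u^\dagger\beta+\beta^\dagger v)\,d\beta=\frac{\exp(u^\dagger A^{-1}v)}{\det A}.\tag{6}$$
It holds for any matrix with positive definite Hermitian part, and in particular for $A$ and $\Delta$.

For $\Lambda=H$, (5) reads
$$W^H_\beta e(z)=\exp\big(\beta^\dagger\Delta z-\tfrac12\beta^\dagger\Delta\beta\big)\,e(Hz).$$
By (6), $\mathcal M_H$ therefore maps $e(z)e(z')^\dagger$ to $\exp(z'^\dagger\Delta z)\,e(Hz)e(Hz')^\dagger$. Thus $\mathcal M_H=\mathcal N_H$.

Now let
$$k(\alpha,\beta)=\exp\big(\alpha^\dagger\Delta\beta-\tfrac12\alpha^\dagger\Delta\alpha-\tfrac12\beta^\dagger\Delta\beta\big).$$
The kernel $(\det\Delta)k$ is Hermitian, and it is idempotent by (6). It defines an orthogonal projection $\mathcal P$ on $L^2(d\beta)$, the Bargmann projection. From (5) and (6),
$$\int k(\alpha,\beta)\langle e(w),W^\Lambda_\beta e(z)\rangle\,d\beta=\frac{\exp(w^\dagger Hz+\alpha^\dagger\Delta z-\frac12\alpha^\dagger\Delta\alpha)}{\det A}.$$
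Coherent vectors span a dense subspace, the $W^\Lambda_\beta$ are contractions, and $k(\alpha,\cdot)$ is integrable. So, as an identity between bounded operators,
$$W^H_\alpha=\det A\int k(\alpha,\beta)W^\Lambda_\beta\,d\beta.\tag{7}$$

Let $x$ and $y$ be input and output vectors that include an arbitrary ancilla. Put $\phi_\Lambda(\beta)=\langle y,(W^\Lambda_\beta\otimes I)x\rangle$. This function lies in $L^2$ because $\mathcal M_\Lambda$ is a channel. Then
$$
\begin{aligned}
\langle y,(\mathcal N_H\otimes\mathrm{id})(xx^\dagger)y\rangle&=\det\Delta\,\|\phi_H\|_2^2\\
&\overset{(a)}{=}\frac{|\det A|^2}{\det\Delta}\|\mathcal P\phi_\Lambda\|_2^2\\
&\overset{(b)}{\le}c(H,\Lambda)\,\langle y,(\mathcal M_\Lambda\otimes\mathrm{id})(xx^\dagger)y\rangle,
\end{aligned}
$$
where (a) follows from (7), and (b) holds because $\mathcal P$ is a projection. ∎

*Proof of Theorem 1.* Assume first that $\|H\|<1$, and write $C=C(H,\Omega)$.

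*Converse.* Take $\Lambda$ from Lemma 1. In a given protocol, replace every use of $\mathcal N_H$ by $\mathcal M_\Lambda$. The modified protocol ends in a separable state $\sigma$. By Lemma 2, the true final state satisfies $\rho\le2^{nC}\sigma$. The privacy test gives $1-\varepsilon\le2^{nC}/M$, which is (3).

*Achievability.* The owner of each input $a_j$ sends half of a two-mode squeezed vacuum with mean photon number $N$ and keeps the other half $r_j$. Let $b$ be the column of output annihilation operators, and let $\bar r$ be the column with entries $r_j^\dagger$. For $\xi=(x,y)$ define
$$\hat c(\xi)=x^\dagger b-y^\dagger\bar r.$$
Then $[\hat c(\xi),\hat c(\xi')^\dagger]=(\xi|\xi')$ and $[\hat c(\xi),\hat c(\xi')]=0$.

For each $k$ with $\nu_k>1$, set
$$u_k=\frac{\hat c(\pi_k)}{\sqrt{\nu_k}},\qquad v_k^\dagger=\frac{\hat c(\pi_k-\xi_k)}{\sqrt{\nu_k-1}}.$$
By (4), the $u_k$ and $v_k$ are annihilation operators of distinct bosonic modes. Each $u_k$ acts on one party only, and $v_k$ acts on the other. Local Gaussian unitaries therefore turn them into separate physical modes.

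Fix $k$ and omit it from the notation. The modes
$$p=\sqrt\nu\,u-\sqrt{\nu-1}\,v^\dagger=\hat c(\xi),\qquad q=\sqrt\nu\,v-\sqrt{\nu-1}\,u^\dagger$$
are obtained from $u,v$ by a two-mode squeezer. The state is centered, Gaussian, and invariant under opposite phase rotations of $b$ and $r$. Each of $p,q,v$ is therefore thermal. Denote their mean photon numbers by $n_p,n_q,n_v$.

Up to annihilation operators of vacuum modes,
$$\hat c((x,y))=(H^\dagger x-y)^\dagger a+y^\dagger(a-\bar r).\tag{8}$$
Each entry of $a-\bar r$ has mean square $(\sqrt{N+1}-\sqrt N)^2$, which tends to zero as $N\to\infty$. For $\xi\in\mathcal G_H$ the first term in (8) vanishes, so $n_p\to0$. The vector $\pi-\xi$ has negative square, so it lies outside $\mathcal G_H$. For this vector the first term does not vanish, so $n_v\to\infty$.

Since $v=\sqrt\nu\,q+\sqrt{\nu-1}\,p^\dagger$, the triangle inequality gives
$$\big|\sqrt{n_v}-\sqrt{\nu n_q}\big|\le\sqrt{(\nu-1)(n_p+1)}.$$
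Hence $n_v/n_q\to\nu$. By subadditivity,
$$S(v)-S(uv)\ge g(n_v)-g(n_q)-g(n_p)\longrightarrow\log\nu.$$

Apply hashing separately to each pair $(u_k,v_k)$. These protocols act on disjoint systems and have pure targets, so they succeed jointly by a union bound. As $N\to\infty$, the total rate approaches $\sum_k\log\nu_k=C$.

*The case $\|H\|=1$.* Local attenuation turns $\mathcal N_H$ into $\mathcal N_{\tau H}$. The same observation, with the case already proved, shows that $C(\tau H,\Omega)$ is nondecreasing in $\tau$. Its limit is therefore achievable. For a fixed protocol, the final state with $\tau H$ converges in trace norm to the final state with $H$. The bound on the acceptance probability of the privacy test passes to the limit, and (3) follows. ∎

## IV. Device models

We now evaluate (2) for three common kinds of device.

### A. Two-port devices

Suppose that each party owns one input and one output, and write $H=(h_{jk})$. Put
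$$\delta=\det(I-HH^\dagger),\qquad\sigma=\delta+|h_{12}|^2+|h_{21}|^2.$$

**Corollary 1.** *The capacity of a two-port device is*
$$C=\log\frac{\sigma+\sqrt{\sigma^2-4|h_{12}h_{21}|^2}}{2\delta}.$$
*If $|h_{12}|^2=|h_{21}|^2=\eta$, this equals $2\log\big((1+\sqrt{1+4\eta/\delta})/2\big)$.*

*Proof.* Expanding the $2\times2$ determinant in (1) gives
$$\delta\mu^2+2(|h_{21}|^2-|h_{12}|^2)\mu+\delta-2\sigma=0.$$
The roots $\mu_\pm$ have opposite signs. They satisfy
$$\mu_+\mu_-=1-\frac{2\sigma}{\delta},\qquad\mu_+-\mu_-=\frac{2\sqrt{\sigma^2-4|h_{12}h_{21}|^2}}{\delta}.$$
Substitute these into $C=\log\big((1+\mu_+)(1-\mu_-)/4\big)$. In the symmetric case, $\mu_\pm=\pm\sqrt{1+4\eta/\delta}$. ∎

If $h_{21}$ is the only nonzero entry, we recover $-\log(1-|h_{21}|^2)$.

**Example.** A balanced beam splitter with ten percent loss has
$$H=\sqrt{0.45}\begin{pmatrix}1&i\\ i&1\end{pmatrix}.$$
Used as a one-way channel, it yields $-\log0.55\approx0.86$ ebits per use. If the sender also collects the reflected light, the optimum is $\log5.5\approx2.46$. The full capacity is approximately $5.71$.

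### B. Cavity transducers

Consider two cavity modes with a beam-splitter coupling of cooperativity $\mathcal C$. Let $\zeta_1,\zeta_2\in(0,1)$ be the fractions of their decay rates that go to the accessible ports. At a fixed frequency, the scattering matrix is
$$H=I-2Z^{1/2}T^{-1}Z^{1/2},\qquad Z=\operatorname{diag}(\zeta_1,\zeta_2),\qquad T=I+iR.$$
Here $R$ is real and symmetric. Its diagonal holds the normalized detunings, and its off-diagonal entries are $\sqrt{\mathcal C}$. The *intrinsic cooperativity* is
$$\mathcal C_0=\frac{\mathcal C}{(1-\zeta_1)(1-\zeta_2)}.$$

**Corollary 2.** *The capacity of the transducer per mode is*
$$C=2\log\frac{1+\sqrt{1+\mathcal C_0}}{2},$$
*whatever the detunings and the external couplings.*

*Proof.* Since $T+T^\dagger=2I$,
$$I-HH^\dagger=4Z^{1/2}T^{-1}(I-Z)(T^{-1})^\dagger Z^{1/2}.$$
Thus $\delta=16\zeta_1\zeta_2(1-\zeta_1)(1-\zeta_2)/|\det T|^2$. Also $\eta=4\zeta_1\zeta_2\mathcal C/|\det T|^2$. Hence $4\eta/\delta=\mathcal C_0$, and Corollary 1 applies. ∎

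This rate bounds every scheme that uses the transducer, including those of [10] and [11]. Approaching it requires unbounded squeezing.

### C. Broadcast devices

A device is a *broadcast device* if one node, its *hub*, owns all the inputs. The hub may also own outputs. For each other node $j$, called a *receiver*, let $H_j$ consist of the rows of $H$ that it owns. For a set $T$ of receivers, let $H_T$ be the stack of these rows, and put
$$G_j=\Delta^{-1/2}H_j^\dagger H_j\Delta^{-1/2},\qquad f(T)=\log\det\Big(I+\sum_{j\in T}G_j\Big).$$
This is the cut function of a classical Gaussian network with independent inputs. It is nondecreasing and submodular [19].

The next proposition extends [6], and its merging protocol, to multimode senders.

**Proposition 1.** *We have $C(H,T)=f(T)$. The capacity region for ebits between the hub and the individual receivers is the polymatroid*
$$\Big\{w\ge0:\ \sum_{j\in T}w_j\le f(T)\text{ for all }T\Big\}.$$

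*Proof.* For $\Omega=T$ we have $P_i=0$. The numbers $\lambda_k$ of Lemma 1 are then the eigenvalues of $(I-HH^\dagger)^{-1}P_o$. Since $(I-HH^\dagger)^{-1}=I+H\Delta^{-1}H^\dagger$, the nonzero ones are the eigenvalues of $I+H_T\Delta^{-1}H_T^\dagger$. This proves $C(H,T)=f(T)$. Theorem 1 then gives the converse.

For achievability, omit receivers with $H_j=0$. The hub sends halves of two-mode squeezed vacua with mean photon number $N$. The outputs $B_T$ of the receivers in $T$, together with the environment, have entropy
$$S(B_TE)=\operatorname{tr}g\big(N(\Delta+H_T^\dagger H_T)\big).$$

Let the receivers merge their systems into the hub one at a time. If $T$ is the set not yet merged, the hub purifies $B_TE$. Merging $j\in T$ therefore yields ebits at rate
$$S(B_TE)-S(B_{T\setminus j}E)\longrightarrow f(T)-f(T\setminus j)>0\qquad(N\to\infty).$$
To apply Fact 2, truncate the input photon number. The device is passive, so all systems become finite dimensional. Their entropies converge as the cutoff grows, by Fact 4.

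The different merging orders give all vertices of the base polytope of $f$ [24]. Time sharing and discarding ebits give the rest of the region. ∎

## V. Relay networks

A network is a finite list of devices, each with $\|H\|<1$, together with a source $s$ and a destination $d$. A *cut* is a set $\Omega$ with $s\in\Omega$ and $d\notin\Omega$. Define
$$F(\Omega)=\sum_H C(H,\Omega),\qquad U=\min_{\text{cuts }\Omega}F(\Omega).$$

**Corollary 3.** *Every network satisfies $Q\le K\le U$, with a strong converse.*

*Proof.* Fix a cut, and apply Lemmas 1 and 2 to every device. The final state satisfies $\rho\le2^{nF(\Omega)}\sigma$, with $\sigma$ separable across the cut. The target is a bipartite private state across the same cut, so the privacy test applies. ∎

### A. Two-party and broadcast devices

For $0<\eta<1$, put $\gamma=\eta/(1-\eta)$ and
$$\kappa(\eta)=\frac{2\log(1+\gamma/2)}{\log(1+\gamma)}.$$
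The function $\log((1+2^x)/2)$ is convex and vanishes at zero. Taking $x=\log(1+\gamma)$ shows that $\kappa$ is nondecreasing. We have $1\le\kappa<2$ and $\kappa(\eta)=1+\eta/4+O(\eta^2)$. For instance, $\kappa(0.1)<1.03$ and $\kappa(0.5)<1.17$.

**Theorem 2.** *Suppose that every device is a two-party device or a broadcast device. Then $F$ is submodular. Suppose also that $\|H\|^2\le\eta$ for every broadcast device that has at least two receivers and whose hub is neither $s$ nor $d$. Then*
$$U/\kappa(\eta)\le Q\le K\le U.$$
*If there is no such device, then $Q=K=U$.*

*Proof.* Regard a two-party device as having a hub and one receiver, with $f$ equal to its capacity. Each device then contributes $f(T_\Omega)$ to $F(\Omega)$, where $T_\Omega$ is the set of receivers separated from its hub.

Consider two sets $\Omega,\Omega'$. If both contain the hub, or neither does, the submodular inequality for this term follows from that for $f$. If only $\Omega$ contains the hub, then $T_{\Omega\cup\Omega'}\subseteq T_\Omega$ and $T_{\Omega\cap\Omega'}\subseteq T_{\Omega'}$. The inequality then follows from monotonicity. Hence $F$ is submodular.

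For the lower bound we use the threshold argument for undirected polymatroidal flows [25]. By Theorem 1 and Proposition 1, the devices can supply ebits at any rates $w$ in the product of their polymatroids. View these rates as capacities of edges between hubs and receivers. Entanglement swapping along a maximum flow achieves the minimum $w$-weight of a cut.

Let $x$ range over $[0,1]^{\mathcal V}$ with $x_s=1$ and $x_d=0$, and let $h$ denote the hub of $H$. Then
$$
\begin{aligned}
Q&\overset{(a)}{\ge}\max_w\min_x\sum_H\sum_j w_{H,j}|x_j-x_h|\\
&\overset{(b)}{=}\min_x\sum_H\int_0^\infty f_H\big(T_+(\tau)\cup T_-(\tau)\big)\,d\tau,
\end{aligned}\tag{9}
$$
where $T_\pm(\tau)=\{j:\pm(x_j-x_h)>\tau\}$. Step (a) uses the linear programming formula for a minimum cut. Step (b) uses the minimax theorem and the greedy formula for linear optimization over a polymatroid [24].

For $0\le\theta<1$, the set $\Omega_\theta=\{v:x_v>\theta\}$ is a cut. For each device, split the integral over $\theta$ at $x_h$. This gives
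$$U\le\int_0^1F(\Omega_\theta)\,d\theta=\sum_H\int_0^\infty\big[f_H(T_+(\tau))+f_H(T_-(\tau))\big]\,d\tau.\tag{10}$$

If a device has one receiver, or its hub is $s$ or $d$, then one of $T_\pm$ is empty. Its terms in (9) and (10) agree.

For any other device, put $G=\sum_{j\in T_+\cup T_-}G_j$. Then $G\preceq\Delta^{-1/2}H^\dagger H\Delta^{-1/2}\preceq\gamma I$. The sets $T_\pm$ are disjoint, so concavity of $\log\det$ and monotonicity of $\kappa$ give
$$f(T_+)+f(T_-)\le2\log\det(I+G/2)\le\kappa(\eta)f(T_+\cup T_-).$$
Comparing (9) with (10) completes the proof. ∎

### B. General interferometers

When several nodes transmit into one device, we work with
$$\varphi(H,\Omega)=\sum_k\log|\mu_k|,\qquad\Phi(\Omega)=\sum_H\varphi(H,\Omega).$$
Let $U_2$ be the minimum of $\Phi$ over cuts. For $\mu\ge1$ we have $(1+\mu)/2\le\mu\le((1+\mu)/2)^2$. Therefore
$$U\le U_2\le2U.\tag{11}$$

For an $m\times l$ matrix $\Lambda$ with $\|\Lambda\|<1$, define
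$$\Sigma=I_m\oplus(-I_l),\qquad Z_\Lambda=\begin{pmatrix}\Lambda\\ I\end{pmatrix},\qquad V(\Lambda)=\Sigma+2Z_\Lambda(I-\Lambda^\dagger\Lambda)^{-1}Z_\Lambda^\dagger.$$
A subscript $\Omega$ denotes the principal submatrix on the modes owned by $\Omega$.

**Lemma 3.** *The matrix $V(\Lambda)$ is positive definite, and*
$$\varphi(\Lambda,\Omega)=\log\det V(\Lambda)_\Omega=\log\frac{|\det(J_i-\Lambda^\dagger J_o\Lambda)|}{\det(I-\Lambda^\dagger\Lambda)}.\tag{12}$$
*In particular, $\Phi$ is symmetric and submodular.*

*Proof.* Multiplying blocks shows that $V(\Lambda)=(I+X)(I-X)^{-1}$, where
$$X=\begin{pmatrix}0&\Lambda\\ \Lambda^\dagger&0\end{pmatrix}.$$
Since $\|X\|<1$, this matrix is positive definite. Sylvester's identity gives
$$\det V(\Lambda)_\Omega=\frac{|\det(I-\Lambda^\dagger\Lambda+2\Lambda^\dagger P_o\Lambda-2P_i)|}{\det(I-\Lambda^\dagger\Lambda)},$$
which is the ratio in (12). By (1) and the same identity, this ratio equals $\prod_k|\mu_k|$. It is unchanged when $\Omega$ is complemented. Finally, the logarithm of a principal minor of a positive definite matrix is submodular. ∎

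Lemma 3 identifies $\varphi$ with a Gaussian Rényi-2 entropy, whose submodularity was observed in [26]. The next lemma is a Rényi-2 version of assisted distillation [22], [27]. Its second-moment calculation is the one used for random tensor networks [28].

**Lemma 4.** *Copies of a finite-dimensional state $\rho$ shared by the nodes yield ebits between $s$ and $d$ at any rate below*
$$\min_{\text{cuts }\Omega}S_2(\rho_{\Omega^c})-S(\rho).$$

*Proof.* Take $n$ copies, and let $D_v$ be the dimension held by relay $v$. Each relay performs the rank-one measurement given by a finite weighted projective 2-design and announces the outcome. Let $\mathbb E$ denote the product of the design averages. For the joint outcome $x$, put
$$\omega_x=\Big(\prod_vD_v\Big)\operatorname{tr}_s\langle x|\rho^{\otimes n}|x\rangle,\qquad p_x=\operatorname{tr}\omega_x.$$
Then $\mathbb Ep_x=1$, and the outcome has density $p_x$ relative to the design average.

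For each relay, the second moment of $|x_v\rangle\langle x_v|$ is $(I+\mathrm{swap})/(D_v(D_v+1))$. Hence
$$\mathbb E\operatorname{tr}\omega_x^2\le\sum_{\text{cuts }\Omega}(\operatorname{tr}\rho_{\Omega^c}^2)^n.$$
Applying Jensen's inequality to each term, the average entropy at $d$ is
$$
\begin{aligned}
-\mathbb E\operatorname{tr}\omega_x\log\omega_x+\mathbb E\,p_x\log p_x&\ge-\log\mathbb E\operatorname{tr}\omega_x^2\\
&\ge n\min_\Omega S_2(\rho_{\Omega^c})-|\mathcal V|.
\end{aligned}
$$

The measurements have rank one. After each outcome, the joint entropy of $s$ and $d$ therefore equals that of the system purifying $\rho^{\otimes n}$. By concavity, its average is at most $nS(\rho)$. Apply hashing to blocks of $n$ copies with the public outcomes attached, and let $n\to\infty$. ∎

For each device, let $l_H$ be its number of inputs. Let $\chi_H$ be the least number for which some matrix $L$, block diagonal with respect to the owners of the inputs, satisfies
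$$\Delta\preceq L\preceq\chi_H\Delta.$$
This number is at most the condition number of $\Delta$. It equals one for broadcast devices, and for devices with uniform loss, meaning that $H^\dagger H$ is a multiple of $I$.

**Theorem 3.** *Every network satisfies*
$$U_2-\sum_Hl_H\big(2+\log(1+\chi_H)\big)\le Q\le K\le U\le U_2.$$
*In particular, if every device is a broadcast device or has uniform loss, the gap is at most three bits per input mode.*

*Proof.* The upper bounds are Corollary 3 and (11). For the lower bound, fix a device and its matrix $L$. Put
$$N=L^{-1},\qquad\Theta=(I+L)^{-1/2}.$$
Each node sends half of the squeezed purification of a thermal state whose photon-number matrix is its block of $N$.

The environment is thermal with photon-number matrix $\Delta^{1/2}N\Delta^{1/2}\preceq I$. The state left with the nodes therefore has entropy at most $l_Hg(1)=2l_H$.

That state is Gaussian. In the variables $(b,\bar r)$, its symmetrized covariance is
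$$V_{\rm out}=\Sigma+2Z_{H\Theta}(N+I)Z_{H\Theta}^\dagger.$$
Its marginal on $\Omega$ has $S_2=\log\det(V_{\rm out})_\Omega$. Since
$$(I-\Theta H^\dagger H\Theta)^{-1}\preceq(I-\Theta^2)^{-1}=N+I,$$
we have $V_{\rm out}\succeq V(H\Theta)$.

Put $A=J_i-H^\dagger J_oH$. For every $\Omega$,
$$
\begin{aligned}
\log\det(V_{\rm out})_\Omega&\overset{(a)}{\ge}\log\frac{|\det(A+J_iL)|}{\det(\Delta+L)}\\
&\overset{(b)}{\ge}\varphi(H,\Omega)-l_H\log(1+\chi_H).
\end{aligned}\tag{13}
$$
Step (a) is (12) for $\Lambda=H\Theta$, using that $\Theta$ commutes with $J_i$.

To justify (b), split the inputs according to $P_i$. Since $\|H\|<1$,
$$A=\begin{pmatrix}X&Y\\ Y^\dagger&-Z\end{pmatrix}\quad\text{with }X,Z\succ0.$$
Consequently,
$$|\det A|=\det X\,\det(Z+Y^\dagger X^{-1}Y)=\det Z\,\det(X+YZ^{-1}Y^\dagger).$$
This is nondecreasing in both $X$ and $Z$. Adding $J_iL$ increases both blocks, so $|\det(A+J_iL)|\ge|\det A|$. Also $\det(\Delta+L)\le(1+\chi_H)^{l_H}\det\Delta$. This proves (b).

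Use independent inputs for the different devices, so that both $S$ and $S_2$ add. Truncate the input photon numbers, which makes the state finite dimensional. As the cutoff grows, the purities converge by trace-norm convergence, and the entropy converges by Fact 4. Lemma 4, (13) and the symmetry of $\Phi$ now give the lower bound. ∎

## VI. Computation

For two parties, computing the capacity takes one generalized eigenvalue computation. A network with $r$ relays has $2^r$ cuts, but they need not be enumerated. As in the classical setting [19], it suffices to minimize a submodular function.

**Corollary 4.** *For every network, $U_2$ can be found with polynomially many determinant evaluations. It determines $U$ within a factor of two, and it determines $Q$ and $K$ within the gap of Theorem 3. For the networks of Theorem 2, $U$ itself can be found with polynomially many evaluations of (2).*

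*Proof.* By Lemma 3, $\Phi(\{s\}\cup T)$ is submodular in the set $T$ of relays. For the networks of Theorem 2, so is $F(\{s\}\cup T)$. A submodular function on $r$ elements can be minimized with $O(r^5)$ evaluations and $O(r^6)$ further arithmetic operations [29]. The guarantees follow from (11) and Theorem 3. ∎
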